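\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\cc{\curvearrowright}
\newcommand\fv{\mathfrak v}
\newcommand\bd{\partial\Gamma}
\newcommand\bdd{\partial^2\Gamma}
\newcommand\sq{\Gamma^{(2)}}

\begin{document}
\title{The exact type and stable type of the boundary\\ of a Gromov hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a non-elementary hyperbolic group $(\Gamma,d)$ act on its boundary with a quasi-conformal measure. L.~Bowen proved that the stable ratio set of this action is not contained in $\{0,1,\infty\}$.

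We compute the ratio set and the stable ratio set exactly, for every metric covered by his theorem. When the growth exponent is normalized to $1$, the logarithm of the ratio set is the smallest closed subgroup of $\RR$ containing the translation lengths of all elements of $\Gamma$ outside a set of density zero. The stable ratio set is obtained in the same way from the subgroup generated by the squares. Consequently the pair (type, stable type) is $(III_1,III_1)$, $(III_\lambda,III_\lambda)$ or $(III_\lambda,III_{\lambda^2})$. All these pairs occur, and the exceptional set cannot be dispensed with. As applications, we identify a rotation flow over which the measured geodesic flow is relatively mixing, as conjectured by Bader and Furman, and we prove a prime geodesic theorem for all such metrics.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Ratio set and stable ratio set}

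Let $\Gamma\cc(B,\nu)$ be a nonsingular action of a countable group. A point $r\in[0,\infty]$ belongs to the {\em ratio set} $RS(\Gamma\cc(B,\nu))$ if, for every neighborhood $O$ of $r$ and every set $A$ of positive measure, some $g\neq e$ satisfies $\frac{d\nu\circ g}{d\nu}\in O$ on a positive measure subset of $A\cap g^{-1}A$. An ergodic action has {\em type} $III_0$, $III_\lambda$ (with $0<\lambda<1$) or $III_1$ when its ratio set is $\{0,1,\infty\}$, $\{0,\infty\}\cup\lambda^{\ZZ}$ or $[0,\infty]$, respectively.

The {\em stable ratio set} of Bowen and Nevo \cite{BN13} is
$$SRS(\Gamma\cc(B,\nu))=\bigcap RS(\Gamma\cc(B\times X,\nu\times\kappa)),$$
where $\Gamma\cc(X,\kappa)$ runs over all probability-measure-preserving (pmp) actions on standard spaces. It is enough to intersect over the ergodic ones \cite[\S2]{Bo14}. The action on $B$ is {\em weakly mixing} if $B\times X$ is ergodic whenever $X$ is. Its {\em stable type} is then read off from the stable ratio set by the rule above.

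\subsection{The main result}

Let $(\Gamma,d)$ be a non-elementary, uniformly quasi-geodesic hyperbolic group with growth exponent $\fv$, and let $\nu$ be a quasi-conformal measure on $\bd$. These terms are recalled in \S\ref{sec:Gromov}. Write
$$|g|=d(e,g),\qquad \Gamma_{\le r}=\{g:~|g|\le r\},\qquad \ell(g)=\lim_{n\to\infty}|g^n|/n.$$
A set $E\subset\Gamma$ is {\em negligible} if $|E\cap\Gamma_{\le r}|/|\Gamma_{\le r}|\to0$ as $r\to\infty$. A statement holds for {\em almost all} $g$ if it fails only on a negligible set. Let $\sq$ be the subgroup generated by the squares. It has finite index, being the intersection of the kernels of the homomorphisms $\Gamma\to\{\pm1\}$.

\begin{thm}\label{thm:main}
For $\Gamma_0=\Gamma$ and for $\Gamma_0=\sq$ there is a smallest closed subgroup $\Lambda(\Gamma_0)$ of $\RR$ which contains $\ell(g)$ for almost all $g\in\Gamma_0$. These groups satisfy
$$\{0\}\ne 2\Lambda(\Gamma)\subset\Lambda(\sq)\subset\Lambda(\Gamma),$$
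and
\begin{align*}
RS(\Gamma\cc(\bd,\nu))&=\{0,\infty\}\cup\exp\big(\fv\Lambda(\Gamma)\big),\\
SRS(\Gamma\cc(\bd,\nu))&=\{0,\infty\}\cup\exp\big(\fv\Lambda(\sq)\big).
\end{align*}
\end{thm}

The proof also gives the type of every product action. A character $\chi$ of $\Gamma$ is an {\em eigenvalue} of $X$ if some nonzero $\phi\in L^2(X)$ satisfies $\phi\circ g=\chi(g)\phi$ for all $g$.

\begin{cor}\label{cor:types}
Let $\Gamma\cc(X,\kappa)$ be an ergodic pmp action. If $\Lambda(\Gamma)=\RR$ then $\bd\times X$ has type $III_1$. Otherwise write $\Lambda(\Gamma)=a\ZZ$ with $a>0$ and set $\lambda=e^{-\fv a}$. Then $\bd\times X$ has type $III_{\lambda^2}$ if $X$ has an eigenvalue $\chi:\Gamma\to\{\pm1\}$ such that $\chi(g)=e^{\pi i\ell(g)/a}$ for almost all $g$, and type $III_\lambda$ if it does not.

In particular, type $III_1$ implies stable type $III_1$, and the type equals the stable type whenever $\Gamma$ has no subgroup of index two.
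\end{cor}

\begin{cor}\label{cor:special}
If $d$ is a word metric then $\Lambda(\Gamma)=a\ZZ$ with $a$ a positive rational number. If the Gromov product of $d$ extends continuously to $\Gamma\cup\bd$ then, for $\Gamma_0=\Gamma$ and $\Gamma_0=\sq$, the group $\Lambda(\Gamma_0)$ is the closed subgroup generated by all of $\ell(\Gamma_0)$.
\end{cor}

The continuity hypothesis holds for strongly hyperbolic metrics, for example for Green metrics of symmetric finitely supported random walks \cite{NS16}. Without it, the full length spectrum can give the wrong answer. The next theorem shows this, and also that every pair allowed by Theorem \ref{thm:main} occurs.

\begin{thm}\label{thm:examples}
For every $\lambda\in(0,1)$ and $k\in\{1,2\}$, the free group of rank two has a uniformly quasi-geodesic hyperbolic metric whose translation lengths generate a dense subgroup of $\RR$ and whose boundary action has type $III_\lambda$ and stable type $III_{\lambda^k}$. It also has a metric of type and stable type $III_1$.
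\end{thm}

Theorem \ref{thm:main} sharpens the main theorem of Bowen \cite{Bo14}. Under the same hypotheses, he showed that the stable ratio set contains some number other than $0$, $1$ and $\infty$. Weak mixing, left open there, was proved by Bowen and Nevo \cite{BN15} when the horofunction boundary equals $\bd$, and by Bader and Furman \cite{BF} in general; see also \cite{Ga}.

The exact computations of the type that we know of all concern continuous Radon--Nikodym cocycles. They include those of Sullivan \cite{Su82} and Spatzier \cite{Sp87} in negative curvature, and of Ramagge and Robertson \cite{RR97} and Okayasu \cite{Ok03} for free groups. The closest to ours is that of Izumi, Neshveyev and Okayasu \cite{INO08}. They determine the ratio set of the harmonic measure of a finite range random walk on a hyperbolic group, using H\"older continuity of the Martin kernel and a Liv\v{s}ic theorem. The stable type was known for irreducible lattices in semisimple Lie groups acting on $G/P$, where it is $III_1$ \cite{BN13}, and for free groups with the standard word metric (see \cite[\S1]{Bo14}).

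\subsection{The Maharam extension and the geodesic flow}

Put $\sigma(g,\xi)=-\log\frac{d\nu\circ g}{d\nu}(\xi)$. For an ergodic pmp action on $X$, the {\em Maharam extension} of $\bd\times X$ is the action
$$g(\xi,x,t)=(g\xi,gx,t+\sigma(g,\xi))$$
on $\bd\times X\times\RR$. Translation in $t$ induces a flow on its space of ergodic components $Z_X$, the {\em Mackey range}.

Let $\bdd$ be the space of pairs $(\xi,\eta)$ of distinct boundary points. Using the same cocycle $\sigma(g,\xi)$, form the quotient $Y_X=\Gamma\backslash(\bdd\times X\times\RR)$. Translation in $t$ is a pmp flow $\phi_t$ on $Y_X$ (see \S\ref{sec:mixing}), and forgetting $\eta$ makes $Z_X$ a factor of it. When $X$ is a point, this is the {\em measured geodesic flow} of Bader and Furman, who use a cohomologous cocycle. They proved that it is relatively weakly mixing over the Mackey range, and conjectured that it is relatively mixing over a rotation flow \cite[\S1]{BF}.

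\begin{thm}\label{thm:mixing}
The Mackey range $Z_X$ is the rotation flow on $\RR/\fv\Lambda(\Gamma)$ or on $\RR/\fv\Lambda(\sq)$, and it is the former when $X$ is a point. If $\EE$ denotes conditional expectation on $Z_X$, then for all $\Phi,\Psi\in L^\infty(Y_X)$,
$$\lim_{|T|\to\infty}\big\|\EE\big((\Phi\circ\phi_T)\Psi\big)-\big((\EE\Phi)\circ\phi_T\big)\EE\Psi\big\|_2=0.$$
In particular, the flow on $Y_X$ is mixing if and only if $\Lambda(\Gamma)=\RR$.
\end{thm}

The type also governs the counting of closed geodesics. Let
$$\Pi(T)=\sum_{[g]:~0<\ell(g)\le T}\frac1{[C_\Gamma(g):\langle g\rangle]},$$
where the sum is over conjugacy classes and $C_\Gamma(g)$ is the centralizer. In a torsion-free group, the $j$-th power of a primitive class has the customary weight $1/j$.

\begin{thm}\label{thm:count}
If $\Gamma\cc(\bd,\nu)$ has type $III_1$ then $\Pi(T)\sim e^{\fv T}/(\fv T)$. If it has type $III_\lambda$ with $\lambda=e^{-\fv a}<1$ then
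$$\Pi(T)\sim\frac{\lambda^{-n}}{(1-\lambda)n},\qquad n=\lfloor T/a\rfloor.$$
\end{thm}

So Margulis's formula \cite{Ma69} holds precisely in type $III_1$. Roblin \cite{Ro03} proved mixing and counting theorems for CAT$(-1)$ spaces with non-arithmetic length spectrum. Cantrell \cite{Ca} proved weak mixing and orbital counting for strongly hyperbolic metrics under the same condition. The order of growth of the number of conjugacy classes in a general hyperbolic group was studied by Coornaert and Knieper \cite{CK02}.

\subsection{Organization and discussion of proofs}

In negative curvature, Radon--Nikodym derivatives, cross ratios and translation lengths are related by exact identities at the fixed points of group elements (see \cite{Ot92}). For a general metric these identities are unavailable. The cocycle $\sigma$ is only measurable, the fixed points form a null set, and coarse geometry determines $\sigma$ only up to a bounded error, which hides all arithmetic information.

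The main new ingredient is a closing lemma (Lemma \ref{lem:closing}). It says that for a random element of a large ball the classical identity holds with an error tending to zero in probability. In the arithmetic case the error is exactly zero with high probability. The proof is a maximum principle. On a suitable semigroup, an average of $\sigma$ is a quasimorphism whose defect is at most the supremum of the cross ratio. Where this supremum is nearly attained, the usual estimate for homogenizing a quasimorphism becomes a sharp one-sided bound. Ergodicity on $\bdd$ then spreads that bound to almost all elements.

We fix notation in \S\ref{sec:Gromov} and study random elements in \S\ref{sec:random}. In \S\ref{sec:ratio} we deduce Theorem \ref{thm:main} and its corollaries from two lemmas, which are proved in \S\ref{sec:closing} and \S\ref{sec:period}. The last three sections prove the remaining theorems.

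\subsection{An example}

\begin{example}[Free groups]
Let $\Gamma$ be free on $x,y$. For the standard word metric, $\ell(g)$ is the cyclically reduced length. So $\Lambda(\Gamma)=\ZZ$ and $\Lambda(\sq)=2\ZZ$, and we recover type $III_{1/3}$ and stable type $III_{1/9}$.

Now give the syllable $x^n$ length $\lceil\sqrt2\,|n|\rceil$ and the syllable $y^n$ length $|n|$, and let $|g|$ be the sum of the lengths of the syllables of $g$. Then $\ell(x)=\sqrt2$ and $\ell(y)=1$, so the length spectrum is non-arithmetic. But $\ell(g)$ is an integer unless $g$ is conjugate to a power of $x$, and such elements form a negligible set (see \S\ref{sec:examples}). So the type is not $III_1$, the geodesic flow is not mixing, and Margulis's formula fails.
\end{example}

\section{Gromov hyperbolic groups}\label{sec:Gromov}

\subsection{The Gromov boundary}

Our hypotheses are those of \cite{Bo14}. The metric $d$ is proper, left-invariant and Gromov hyperbolic, and $\Gamma$ is not virtually cyclic. {\em Uniformly quasi-geodesic} means that, for some $c$, any two distinct points of $\overline\Gamma=\Gamma\cup\bd$ are joined by a map $\gamma$ from an interval to $\Gamma$ with $\big|d(\gamma(s),\gamma(t))-|s-t|\big|\le c$. We call such a map a {\em rough geodesic}.

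\begin{convention}
As in \cite{Bo14}, $A\doteq B$ means $|A-B|\le C$, and $A\lesssim B$ means $A\le CB$, with $C$ depending only on $(\Gamma,d)$ and $\nu$. We write $A\asymp B$ if $A\lesssim B\lesssim A$.
\end{convention}

Let $(\cdot|\cdot)$ be the Gromov product based at $e$, extended to $\overline\Gamma$ in the usual way. For $\xi\in\bd$ let $h_\xi(x)=|x|-2(x|\xi)$ be the horofunction. We use the following standard facts (see \cite{BH99,BHM11}).

\begin{itemize}
\item[(H1)] $(g|g\xi)\doteq|g|-(g^{-1}|\xi)$ and $h_{g\xi}(gx)\doteq h_\xi(x)-h_\xi(g^{-1})$. Also
$$2(g\xi|g\eta)\doteq2(\xi|\eta)+h_\xi(g^{-1})+h_\eta(g^{-1}).$$
\item[(H2)] If $\gamma$ is a rough geodesic from $\eta$ to $\xi$ then $(x^{-1}\xi|x^{-1}\eta)\doteq d(x,\gamma)$. We can and always do parametrize $\gamma$ so that $h_\xi(\gamma(t))\doteq-t$.
\item[(H3)] An element $g$ of infinite order has $\ell(g)>0$ and attracting and repelling fixed points $g^\pm\in\bd$. The index $[C_\Gamma(g):\langle g\rangle]$ is finite, and $\ell(g)\le|g|\le\ell(g)+2(g^+|g^-)+C$.
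\item[(H4)] If $g_n\to\alpha\in\bd$ and $g_n^{-1}\to\beta\in\bd$, then $g_n\xi\to\alpha$ uniformly for $\xi$ in compact subsets of $\bd\setminus\{\beta\}$. If also $\alpha\ne\beta$, then $g_n$ eventually has infinite order and $(g_n^+,g_n^-)\to(\alpha,\beta)$.
\end{itemize}

\subsection{Quasi-conformal measures}

Let $\fv=\lim_r r^{-1}\log|\Gamma_{\le r}|$. A probability measure $\nu$ on $\bd$ is {\em quasi-conformal} if $\sigma(g,\xi)-\fv h_\xi(g^{-1})$ is essentially bounded, uniformly in $g$. Replacing $d$ by $\fv d$, {\bf we assume $\fv=1$ until the end of \S\ref{sec:count}}. So
\begin{equation}\label{eq:qc}
\sigma(g,\xi)\doteq|g|-2(g^{-1}|\xi).
\end{equation}
By \cite{Co93} and \cite[Theorem 2.3]{BHM11} (see also \cite[\S4]{Bo14}), quasi-conformal measures exist, are ergodic and mutually equivalent, and for $r\ge0$ and $\zeta\in\bd$,
\begin{equation}\label{eq:ahlfors}
|\Gamma_{\le r}|\asymp e^r,\qquad \nu\{\xi:~(\xi|\zeta)\ge r\}\asymp e^{-r}.
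\end{equation}
The first estimate shows that left and right translates of negligible sets are negligible. The second, centered at any point of the set below, gives
\begin{equation}\label{eq:tail}
\nu\{\xi:~(x|\xi)\ge r\}\lesssim e^{-r}\qquad(x\in\Gamma).
\end{equation}

\subsection{A measurable cross ratio}

Fix an invariant conull Borel set on which (\ref{eq:qc}) and the cocycle identity for $\sigma$ hold everywhere. For distinct $\xi,\eta$ in this set put
$$G(\xi,\eta)=\sup_{g\in\Gamma}\big(2(g\xi|g\eta)-\sigma(g,\xi)-\sigma(g,\eta)\big).$$
This is a standard way to construct the Bowen--Margulis--Sullivan measure; compare \cite{Fu02,BF}. The function $G$ is symmetric, and by (H1) and the cocycle identity,
\begin{equation}\label{eq:G}
G(\xi,\eta)\doteq2(\xi|\eta),\qquad G(g\xi,g\eta)=G(\xi,\eta)+\sigma(g,\xi)+\sigma(g,\eta).
\end{equation}
No other property of $G$ will be used. It follows that $m=e^G\,\nu\times\nu$ is an invariant Radon measure on $\bdd$ and that the {\em cross ratio}
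$$[\xi,\xi';\eta,\eta']=G(\xi,\eta)+G(\xi',\eta')-G(\xi,\eta')-G(\xi',\eta)$$
is $\Gamma$-invariant. Define
\begin{equation}\label{eq:L}
\begin{aligned}
L(g;\xi,\eta)&=\sigma(g,\xi)-G(g\xi,\eta)+G(\xi,\eta)\\
&=\sigma(g^{-1},\eta)-G(\xi,g^{-1}\eta)+G(\xi,\eta).
\end{aligned}
\end{equation}
The two expressions agree by (\ref{eq:G}) applied to the pair $(\xi,g^{-1}\eta)$. For fixed $\eta$, the function $e^{-L(g;\xi,\eta)}$ is the Radon--Nikodym cocycle of the $\sigma$-finite measure $\nu_\eta=e^{G(\cdot,\eta)}\nu$. Finally,
\begin{equation}\label{eq:defect}
L(gh;\xi,\eta)-L(g;\xi,\eta)-L(h;\xi,\eta)=-[\xi,h\xi;\eta,g^{-1}\eta].
\end{equation}
Indeed, the left side equals $L(g;h\xi,\eta)-L(g;\xi,\eta)$ by the cocycle identity, and this is computed from the second line of (\ref{eq:L}).

\section{Random elements of large balls}\label{sec:random}

\begin{defn}
A sequence of random elements $g_n$ of $\Gamma$, defined on a probability space $(\Omega,\PP)$, is {\em diffuse} if
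\begin{enumerate}
\item there are $r_n\to\infty$ and $C_0$ such that $|g_n|\le r_n$ and $\PP(g_n=g)\le C_0e^{-r_n}$ for all $g\in\Gamma$;
\item almost surely $g_n\to\alpha$ and $g_n^{-1}\to\beta$, for some random points $\alpha,\beta\in\bd$.
\end{enumerate}
We call $(\alpha,\beta)$ the {\em endpoints} of the sequence.
\end{defn}

Let $\Gamma_0<\Gamma$ have finite index and let $r_n\to\infty$. By compactness of $\overline\Gamma\times\overline\Gamma$ and Skorokhod's representation theorem, a subsequence of the uniform distributions on $\Gamma_0\cap\Gamma_{\le r_n}$ is realized by a diffuse sequence. If $(g_n)$ is diffuse, so are $(g_n^{-1})$ and $(kg_nk'^{-1})$ for $k,k'\in\Gamma$. Their endpoints are $(\beta,\alpha)$ and $(k\alpha,k'\beta)$. Also $\PP(g_n\in E)\to0$ for every negligible set $E$.

When a diffuse sequence is given, $\xi,\xi',\eta$ denote random points with law $\nu$, independent of each other and of $(g_n)$. Limits are taken in probability unless stated otherwise, and implied constants may depend on $C_0$.

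\begin{lem}\label{lem:lusin}
Let $(g_n)$ be diffuse with endpoints $(\alpha,\beta)$.
\begin{enumerate}
\item The law of $(\alpha,\beta)$ has a bounded density with respect to $\nu\times\nu$.
\item The sequence $\sigma(g_n,\xi)-r_n$ is tight.
\item If $f$ is a measurable map from $\bd\times\bd$ to a separable metric space, then
$$f(g_n\xi,\eta)\to f(\alpha,\eta),\qquad f(\xi,g_n^{-1}\eta)\to f(\xi,\beta).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $\zeta,\zeta'\in\bd$ and $s>0$. Let $x,y$ be the points at time $s$ on rough geodesic rays from $e$ to $\zeta,\zeta'$. Suppose $(g|\zeta)\ge s$, $(g^{-1}|\zeta')\ge s$ and $|g|\ge2s$. Then a rough geodesic from $e$ to $g$ passes within bounded distance of $x$ at time $s$ and of $gy$ at time $|g|-s$. So $|x^{-1}gy|\doteq|g|-2s$, and there are $\lesssim e^{r_n-2s}$ such elements in $\Gamma_{\le r_n}$. Letting $n\to\infty$ gives
$$\PP\big((\alpha|\zeta)\ge s,\ (\beta|\zeta')\ge s\big)\lesssim e^{-2s}.$$
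By (\ref{eq:ahlfors}), the law of $(\alpha,\beta)$ is at most a constant times $\nu\times\nu$ on every ball of the square of a visual metric. As $\nu\times\nu$ is doubling, the Vitali covering lemma extends this to open sets, and hence to Borel sets.

(2) Let $A_{n,R}$ be the event that $|g_n|\ge r_n-R$ and $(g_n^{-1}|\xi)\le R$. Its complement has probability $\lesssim e^{-R}$ by (\ref{eq:ahlfors}) and (\ref{eq:tail}). Now use (\ref{eq:qc}).

(3) By symmetry it suffices to prove the first limit. On $A_{n,R}$, (H1) gives $(g_n|g_n\xi)\ge r_n-2R-C$. For a given $\zeta$, the elements $g\in\Gamma_{\le r_n}$ with $(g|\zeta)\ge r_n-2R-C$ lie within $O(R+1)$ of the point at time $r_n$ on a ray to $\zeta$. So their number is bounded in terms of $R$. Each has probability $\lesssim e^{-r_n}$ and satisfies $dg_*\nu/d\nu\lesssim e^{r_n}$. Hence the law of $(g_n\xi,\eta)$, restricted to $A_{n,R}$, is at most $C_R\,\nu\times\nu$ with $C_R$ independent of $n$.

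Given $\epsilon>0$, choose $R$ large and then apply Lusin's theorem. By the previous paragraph and (1), we obtain a compact set $K$ on which $f$ is continuous, and which contains both $(g_n\xi,\eta)$ and $(\alpha,\eta)$ with probability at least $1-\epsilon$, for each $n$. Since $\xi\ne\beta$ almost surely, $g_n\xi\to\alpha$ by (H4). Uniform continuity of $f$ on $K$ finishes the proof.
\end{proof}

The next lemma is due to Bader and Furman \cite{BF}. We include a proof because it is short in the present language.

\begin{lem}\label{lem:isom}
Let $\Gamma$ act by isometries on a separable metric space $(Q,d_Q)$. Then every measurable equivariant map $f:\bd\times\bd\to Q$ is essentially constant. In particular, $\Gamma\cc(\bdd,m)$ is ergodic, $\Gamma\cc(\bd,\nu)$ is weakly mixing, and finite index subgroups of $\Gamma$ are ergodic on $\bd$.
\end{lem}

\begin{proof}
For a diffuse sequence,
$$d_Q\big(f(\xi,g_n^{-1}\eta),f(\xi',g_n^{-1}\eta)\big)=d_Q\big(f(g_n\xi,\eta),f(g_n\xi',\eta)\big).$$
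Taking limits, $f(\xi,\beta)=f(\xi',\beta)$ almost surely. So the set of $\zeta$ for which $f(\cdot,\zeta)$ is essentially constant has positive measure. It is invariant, hence conull. Thus $f$ does not depend on its first variable, and by symmetry it does not depend on its second. For weak mixing, view a bounded invariant function on $\bd\times X$ as an equivariant map $\bd\to L^2(X)$. For the last claim take $X=\Gamma/\Gamma_0$.
\end{proof}

\section{The ratio set and stable ratio set of the Gromov boundary}\label{sec:ratio}

For an ergodic pmp action on $X$, let
$$H_X=\{s\in\RR:~e^s\in RS(\Gamma\cc\bd\times X)\}.$$
This is the kernel of the flow on the Mackey range $Z_X$; see \cite[\S8]{FM77} and \cite{Sc77}. We write $H$ for $H_X$ when $X$ is a point, and $H_*$ when $X=\Gamma/\sq$. The proofs of the following two lemmas occupy the next two sections.

\begin{lem}[Closing lemma]\label{lem:closing}
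Let $(g_n)$ be diffuse with endpoints $(\alpha,\beta)$, and put
$$\Delta_n=L(g_n;\xi,\eta)-[\xi,\alpha;\eta,\beta]-\ell(g_n).$$
Then $\Delta_n\to0$ in probability. If $L$ and the cross ratio take their values almost everywhere in one discrete subgroup of $\RR$, then $\PP(\Delta_n=0)\to1$.
\end{lem}

\begin{lem}\label{lem:period}
$H_X\ne\{0\}$ for every ergodic pmp action on $X$.
\end{lem}

Lemma \ref{lem:period} is the main theorem of \cite{Bo14}. It implies that the compact group $\RR/H_X$ acts faithfully and ergodically on $Z_X$, so $Z_X$ is the rotation flow on $\RR/H_X$. Its eigenvalues form the cyclic (possibly trivial) group
$$H_X^\perp=\{t\in\RR:~e^{its}=1\text{ for all }s\in H_X\}.$$
In other words, with $\TT$ the unit circle, $t\in H_X^\perp$ if and only if there is a measurable $u:\bd\times X\to\TT$ with
\begin{equation}\label{eq:eigen}
u(g\xi,gx)=e^{it\sigma(g,\xi)}u(\xi,x).
\end{equation}

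We record two consequences of the closing lemma. Since $G(g_n\xi,\eta)\to G(\alpha,\eta)$ by Lemma \ref{lem:lusin}, it gives
\begin{equation}\label{eq:closing}
\sigma(g_n,\xi)-\ell(g_n)\to G(\alpha,\beta)-G(\xi,\beta).
\end{equation}
Apply this to $(hg_n)$ as well and subtract. Since $\sigma(hg_n,\xi)-\sigma(g_n,\xi)=\sigma(h,g_n\xi)\to\sigma(h,\alpha)$, we get
\begin{equation}\label{eq:increment}
\ell(hg_n)-\ell(g_n)\to L(h;\alpha,\beta)\qquad(h\in\Gamma).
\end{equation}

\begin{lem}\label{lem:values}
Let $\Gamma_0<\Gamma$ have finite index, let $h\in\Gamma$, and let $F\subset\RR$ be closed. If $\ell(hg)-\ell(g)\in F$ for almost all $g\in\Gamma_0$, then $L(h;\cdot,\cdot)\in F$ almost everywhere.
\end{lem}

\begin{proof}
Take a diffuse sequence with values in $\Gamma_0$ and apply (\ref{eq:increment}) to $(kg_nk'^{-1})$. Almost surely, $L(h;k\alpha,k'\beta)\in F$ for all $k,k'\in\Gamma_0$. The set of pairs with this property is $\Gamma_0\times\Gamma_0$-invariant, and has positive measure by Lemma \ref{lem:lusin}(1). It is conull because $\Gamma_0$ is ergodic on $\bd$.
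\end{proof}

The next proposition is a circle-valued Liv\v{s}ic theorem without continuity. The H\"older case is treated in \cite{INO08}. A real-valued Liv\v{s}ic theorem for measurable potentials with the Bowen property, in which all periodic orbits are used, appears in \cite{CR}.

\begin{prop}\label{prop:livsic}
For $t\in\RR$ and a homomorphism $\chi:\Gamma\to\TT$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a measurable $w:\bd\to\TT$ with $e^{it\sigma(g,\xi)}=\chi(g)w(g\xi)/w(\xi)$ for all $g$ and a.e.\ $\xi$.
\item[(b)] $e^{itL(g;\xi,\eta)}=\chi(g)$ for all $g$ and a.e.\ $(\xi,\eta)$.
\item[(c)] $e^{it\ell(g)}=\chi(g)$ for almost all $g\in\Gamma$.
\end{enumerate}
When they hold, $\chi^2=1$.
\end{prop}

\begin{proof}
Assume (a), and let $f(\xi,\eta)=w(\xi)w(\eta)e^{-itG(\xi,\eta)}$. By (\ref{eq:G}), $f(g\xi,g\eta)=\chi(g)^{-2}f(\xi,\eta)$. So $f$ is constant by Lemma \ref{lem:isom}. Therefore $\chi^2=1$ and
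\begin{equation}\label{eq:split}
e^{itG(\xi,\eta)}=\text{const}\cdot w(\xi)w(\eta).
\end{equation}
Substituting in (\ref{eq:L}) gives (b). Conversely, (b) gives (a) with $w=e^{itG(\cdot,\eta)}$ for a typical $\eta$.

Assume (a) and (b). If $t=0$ then $\chi=1$ and (c) holds. Otherwise $L$ takes values in $(\pi/t)\ZZ$, and by (\ref{eq:split}) the cross ratio takes values in $(2\pi/t)\ZZ$. By the second part of Lemma \ref{lem:closing}, every diffuse sequence satisfies $e^{it\ell(g_n)}=\chi(g_n)$ with probability tending to one. This proves (c), because every sequence of uniform distributions on growing balls has a subsequence realized by a diffuse sequence.

Finally, (c) implies (b) by Lemma \ref{lem:values} with $F=\{s:~e^{its}=\chi(h)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} given Lemmas \ref{lem:closing} and \ref{lem:period}]
Let $T_\chi$ be the set of $t$ satisfying the conditions of Proposition \ref{prop:livsic}. We claim that
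\begin{equation}\label{eq:union}
H_X^\perp=\bigcup\{T_\chi:~\chi\text{ is an eigenvalue of }X\}.
\end{equation}
If $u$ satisfies (\ref{eq:eigen}), then $\xi\mapsto\mathbb C\,u(\xi,\cdot)$ is an equivariant map to the projective space of $L^2(X)$, on which $\Gamma$ acts isometrically. It is constant by Lemma \ref{lem:isom}. So $u(\xi,x)=w(\xi)\phi(x)$ with $|w|=|\phi|=1$, where $\phi$ is an eigenfunction with some eigenvalue $\chi$. Now (\ref{eq:eigen}) reduces to (a). Conversely, eigenfunctions of $X$ have constant modulus, so the same formula produces $u$ from $w$. This proves (\ref{eq:union}).

In particular $H^\perp=T_1$. The set $T_\chi$ is empty unless $\chi^2=1$, and every such $\chi$ is an eigenvalue of $\Gamma/\sq$. So $H_*^\perp$ is the union of all the $T_\chi$. Hence $H_*\subset H_X\subset H$ for all $X$, and the stable ratio set is $\{0,\infty\}\cup\exp H_*$. Squaring (b) shows $2H_*^\perp\subset H^\perp$, that is, $2H\subset H_*$.

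It remains to identify $H$ and $H_*$. Apply (c) to a generator of $H^\perp$ and to a generator of $H_*^\perp$. This shows that $\ell(g)\in H$ for almost all $g\in\Gamma$, and that $\ell(g)\in H_*$ for almost all $g\in\sq$.

Conversely, let $\Gamma_0$ be $\Gamma$ or $\sq$, and let $F$ be a closed subgroup containing $\ell(g)$ for almost all $g\in\Gamma_0$. By Lemma \ref{lem:values}, $L(h;\cdot,\cdot)\in F$ almost everywhere for each $h\in\Gamma_0$. So for a typical $\eta$, the Radon--Nikodym derivatives of $\nu_\eta$ under $\Gamma_0$ lie in $\exp F$. The ratio set depends only on the measure class. Testing it on the subset $\bd\times\{\Gamma_0\}$ of $\bd\times\Gamma/\Gamma_0$ gives $H_{\Gamma/\Gamma_0}\subset F$. Thus $\Lambda(\Gamma)=H$ and $\Lambda(\sq)=H_*$.
\end{proof}

Since $H^\perp=T_1$, condition (b) also shows that
\begin{equation}\label{eq:HL}
H\text{ is the closed subgroup generated by the essential values of }L.
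\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:types}]
We have $2H\subset H_X\subset H$. So $H_X=\RR$ if $H=\RR$. If $H=a\ZZ$, then $H_X$ is $2a\ZZ$ when $\pi/a\in H_X^\perp$ and is $a\ZZ$ otherwise. Now use (\ref{eq:union}) and condition (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:special}]
For a word metric, $\ell$ takes values in $\frac1N\ZZ$ for some integer $N$ \cite[Theorem III.$\Gamma$.3.17]{BH99}. This gives the first claim.

If the Gromov product is continuous, Patterson's construction gives a measure with $\sigma(g,\xi)=h_\xi(g^{-1})$, and we may take $G=2(\cdot|\cdot)$. Let $g\in\Gamma_0$ have infinite order. The function $L(g;\cdot,\cdot)$ is continuous at $(g^+,g^-)$, where it equals $h_{g^+}(g^{-1})=\lim_n(|g^{n+1}|-|g^n|)=\ell(g)$. It lies in $\Lambda(\Gamma_0)$ almost everywhere by Lemma \ref{lem:values}. Since $\nu$ has full support, $\ell(g)\in\Lambda(\Gamma_0)$.
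\end{proof}

\section{Proof of Lemma \ref{lem:closing}}\label{sec:closing}

For nonempty open sets $U,V\subset\bd$ with disjoint closures, let
$$S(U,V)=\{g\in\Gamma:~gU\subset U,\ g^{-1}V\subset V\}.$$
This is a semigroup. Let $M(U,V)$ be the essential supremum of $\big|[\xi,\xi';\eta,\eta']\big|$ over $\xi,\xi'\in U$ and $\eta,\eta'\in V$. It is finite because $G$ is bounded on $U\times V$. The argument depends on having exactly this constant in the next lemma.

\begin{lem}\label{lem:max}
If $g\in S(U,V)$ then $|L(g;\xi,\eta)-\ell(g)|\le M(U,V)$ for a.e.\ $(\xi,\eta)\in U\times V$.
\end{lem}

\begin{proof}
Let $\nu_1,\nu_2$ be the normalized restrictions of $\nu$ to arbitrary positive measure subsets of $U$ and $V$. For $g\in S(U,V)$ put
$$\bar L(g)=\iint L(g;\xi,\eta)\,d\nu_1(\xi)\,d\nu_2(\eta).$$
Integrate (\ref{eq:defect}) for $g,h\in S(U,V)$. Each of the four terms of the cross ratio involves just one point of $U$ and one point of $V$. Therefore
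$$\bar L(gh)-\bar L(g)-\bar L(h)=-\int[\xi,\xi';\eta,\eta']\ d\nu_1(\xi)\,d(h_*\nu_1)(\xi')\,d\nu_2(\eta)\,d(g^{-1}_*\nu_2)(\eta').$$
The measure on the right is a probability measure on $U^2\times V^2$, absolutely continuous with respect to $\nu^4$. So the right side is at most $M(U,V)$ in absolute value. By induction,
$$|\bar L(g^k)-k\bar L(g)|\le(k-1)M(U,V).$$
By (\ref{eq:qc}), (\ref{eq:tail}) and the boundedness of $G$ on $U\times V$, the difference $\bar L(g^k)-|g^k|$ is bounded in $k$. Dividing by $k$ and letting $k\to\infty$ gives $|\bar L(g)-\ell(g)|\le M(U,V)$. This bound holds for the average over every measurable rectangle, so it holds almost everywhere.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:closing}]
It suffices to show that every subsequence has a further subsequence along which the conclusions hold. So by Lemma \ref{lem:lusin} we may assume that $G(g_n\xi,\eta)\to G(\alpha,\eta)$ and $G(\xi,g_n^{-1}\eta)\to G(\xi,\beta)$ for a.e.\ $(\omega,\xi,\eta)\in\Omega\times\bd\times\bd$. The two lines of (\ref{eq:L}) then give, almost everywhere,
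\begin{align*}
\Delta_n&=\sigma(g_n,\xi)+G(\xi,\beta)-G(\alpha,\beta)-\ell(g_n)+o(1)\\
&=\sigma(g_n^{-1},\eta)+G(\alpha,\eta)-G(\alpha,\beta)-\ell(g_n)+o(1).
\end{align*}
Apart from the error terms, the first line does not involve $\eta$ and the second does not involve $\xi$. Hence $\limsup\Delta_n$ and $\liminf\Delta_n$ agree almost everywhere with functions $\Delta^+(\omega)$ and $\Delta^-(\omega)$ of $\omega$ alone.

Fix $U,V$ as above, and let $M=M(U,V)$ and $\epsilon>0$. For each sign, let $P^\pm$ be the set of $(\xi',\eta')\in U\times V$ such that
$$\pm[\xi,\xi';\eta,\eta']\ge M-\epsilon$$
for a positive measure set of $(\xi,\eta)\in U\times V$. The cross ratio changes sign when $\xi$ and $\xi'$ are exchanged, so both $P^+$ and $P^-$ have positive measure. By Lemmas \ref{lem:isom} and \ref{lem:lusin}(1), almost surely $(\alpha,\beta)\in\Gamma P^+\cap\Gamma P^-$.

Fix a typical $\omega$ and choose $h$ with $(\alpha,\beta)\in hP^+$. Since the cross ratio is invariant, $M(hU,hV)=M$, and $[\xi,\alpha;\eta,\beta]\ge M-\epsilon$ for a positive measure set of $(\xi,\eta)\in hU\times hV$. By (H4), $g_n\in S(hU,hV)$ for large $n$. So Lemma \ref{lem:max} gives
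\begin{equation}\label{eq:upper}
\Delta_n\le M-(M-\epsilon)=\epsilon\quad\text{for all large $n$, on a positive measure set of }(\xi,\eta).
\end{equation}
Using $P^-$ in the same way,
\begin{equation}\label{eq:lower}
\Delta_n\ge-\epsilon\quad\text{for all large $n$, on a positive measure set of }(\xi,\eta).
\end{equation}
Thus $-\epsilon\le\Delta^-\le\Delta^+\le\epsilon$ almost surely. As $\epsilon$ is arbitrary, $\Delta_n\to0$ almost everywhere.

Now suppose that $L$ and the cross ratio take values in a discrete subgroup $F$. Then $M$ is attained on a set of positive measure, so (\ref{eq:upper}) and (\ref{eq:lower}) hold with $\epsilon=0$. Fix a typical $\omega$. For any two pairs in a suitable conull set, the difference $\Delta_n(\omega,\xi,\eta)-\Delta_n(\omega,\xi',\eta')$ lies in $F$ and tends to zero, so it vanishes for large $n$. Take $(\xi',\eta')$ first from (\ref{eq:upper}) and then from (\ref{eq:lower}). We conclude that for a.e.\ $(\xi,\eta)$, $\Delta_n=0$ for all large $n$.
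\end{proof}

\section{Proof of Lemma \ref{lem:period}}\label{sec:period}

For completeness we reprove Bowen's theorem using diffuse sequences. The idea of comparing the derivatives of one group element at two boundary points is his.

Take three independent copies $(g_n),(g_n'),(g_n'')$ of a diffuse sequence, with endpoints $(\alpha,\beta)$, $(\alpha',\beta')$ and $(\alpha'',\beta'')$. Let $q=[\xi,\xi';\beta,\beta']$. Almost surely $\beta\ne\beta'$, and then $q\to\infty$ as $\xi\to\beta$. So the law of $q$ is not concentrated at $0$. We show that its support lies in $H_X$.

Let $f$ be a bounded invariant function on the Maharam extension $\bd\times X\times\RR$. We must show that each $s$ in the support is a period of $f$ in the last variable. After convolving in that variable with an approximate identity, we may assume that the maps
$$F_\xi:\RR\to L^2(X),\qquad F_\xi(t)=f(\xi,\cdot,t),$$
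are uniformly Lipschitz. With $\pi$ the Koopman representation on $L^2(X)$, invariance reads
\begin{equation}\label{eq:F}
F_{g\xi}(t+\sigma(g,\xi))=\pi(g)F_\xi(t).
\end{equation}
For random maps $\RR\to L^2(X)$, write $\Phi_n(t)\approx\Psi_n(t)$ if $\sup_{|t|\le R}\|\Phi_n(t)-\Psi_n(t)\|\to0$ in probability for each $R$. This relation survives applying the same random unitary operators to both sides. It also survives shifting $t$ on both sides by a tight sequence.

Lemma \ref{lem:lusin}(3), with values in $C(\RR,L^2(X))$, gives $F_{g_n\xi}(t)\approx F_\alpha(t)\approx F_{g_n\xi'}(t)$. Together with (\ref{eq:L}) it also gives
$$\sigma(g_n,\xi)-\sigma(g_n,\xi')\to G(\xi',\beta)-G(\xi,\beta).$$
Apply $\pi(g_n)^{-1}$, use (\ref{eq:F}), and shift by the tight sequence $\sigma(g_n,\xi)-r_n$. The result is
$$F_\xi(t-r_n)\approx F_{\xi'}\big(t-r_n+G(\xi',\beta)-G(\xi,\beta)\big).$$
The same holds with $\beta'$ in place of $\beta$. Comparing the two, $F_{\xi'}(t-r_n)\approx F_{\xi'}(t-r_n+q)$. Now apply $\pi(g_n'')$ and shift again to get $F_{g_n''\xi'}(t)\approx F_{g_n''\xi'}(t+q)$. In the limit, $q$ is almost surely a period of $F_{\alpha''}$.

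Since $q$ is independent of $\alpha''$, each $s$ in the support of its law is almost surely a period of $F_{\alpha''}$. So the set of $\zeta$ for which $F_\zeta$ has period $s$ has positive measure. It is invariant by (\ref{eq:F}), hence conull. \qed

\section{Proof of Theorem \ref{thm:mixing}}\label{sec:mixing}

We first describe the invariant measure, following \cite{BF}. The action $g(\xi,\eta,t)=(g\xi,g\eta,t+\sigma(g,\xi))$ on $\bdd\times\RR$ preserves $dm\,dt$. Let
$$D_R=\{(\xi,\eta,t):~(\xi|\eta)\le R,\ |t|\le R\},$$
and let $\gamma$ be a rough geodesic from $\eta$ to $\xi$. By (H2) and (\ref{eq:qc}),
\begin{equation}\label{eq:position}
g^{-1}(\xi,\eta,t)\in D_R\quad\Longrightarrow\quad d(g,\gamma(t))\le C_R.
\end{equation}
For large $R$ the left side holds when $g=\gamma(t)$. So $\sum_g1_{D_R}\circ g$ is bounded and at least $1$.

Call $p\ge0$ a {\em partition of unity} if $\sum_gp\circ g=1$. An example is $1_{D_R}/\sum_g1_{D_R}\circ g$. For invariant functions $\Phi$ on $\bdd\times X\times\RR$, the formula
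$$\int\Phi\,d\mu_X=\int\Phi\,p\ dm\,d\kappa\,dt$$
defines a finite measure $\mu_X$ on $Y_X$. It does not depend on $p$, as one sees by inserting a second partition of unity and changing variables. In particular it is flow invariant. Adding a constant to $G$, we arrange that
\begin{equation}\label{eq:norm}
\int p\ dm\,dt=1\quad\text{for every partition of unity }p.
\end{equation}

The description of $Z_X$ was obtained in \S\ref{sec:ratio}. The rest is the Hopf argument for weak limits, as used by Babillot \cite{Ba02}. Consider the bounded functions
$$\Phi(\xi,\eta,x,t)=\sum_{g\in\Gamma}f(g\xi,g\eta,t+\sigma(g,\xi))\,b(gx),\qquad f\in C_c(\bdd\times\RR),\ b\in L^\infty(X).$$
They span a dense subspace of $L^2(Y_X)$, because $\int\Phi\Psi\,d\mu_X=\int fb\,\Psi\,dm\,d\kappa\,dt$. For a.e.\ $(\xi,\eta,\eta',x,t)$ we claim that
$$\Phi(\xi,\eta,x,t+T)-\Phi(\xi,\eta',x,t+T)\to0\qquad(T\to+\infty).$$
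By (\ref{eq:position}), a bounded number of elements $g$ contribute, and for these $g^{-1}\to\xi$. Hence $(g\eta|g\eta')\to\infty$ by (H2). The other arguments of $f$ are the same in the two sums, so the claim follows from uniform continuity of $f$.

Consequently every weak* limit point of $\Phi\circ\phi_T$ as $T\to+\infty$ is independent of $\eta$, and so is a function on $Z_X$. The projection $\EE$ commutes with the flow. By density, $(\Phi-\EE\Phi)\circ\phi_T\to0$ weakly for every $\Phi\in L^2(Y_X)$. Taking adjoints gives the same as $T\to-\infty$.

Finally let $\Phi,\Psi$ be bounded. We may assume $\EE\Phi=0$. The functions $k_T=\EE((\Phi\circ\phi_T)\Psi)$ are uniformly bounded and tend weakly to $0$. Moreover
$$\|k_T\circ\phi_s-k_T\|_2\le\|\Phi\circ\phi_s-\Phi\|_2\|\Psi\|_\infty+\|\Phi\|_\infty\|\Psi\circ\phi_s-\Psi\|_2,$$
which tends to $0$ with $s$, uniformly in $T$. Since $Z_X$ is a circle or a point, the Kolmogorov--Riesz criterion shows that $\{k_T\}$ is precompact in $L^2(Z_X)$. Hence $\|k_T\|_2\to0$. \qed

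\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

We keep the normalization (\ref{eq:norm}). Let $\theta$ be Lebesgue measure if $H=\RR$, and $a$ times counting measure on $a\ZZ$ if $H=a\ZZ$. As in \cite{Ro03}, we first equidistribute pairs of fixed points and then pass to conjugacy classes. Define measures on $\bdd\times\RR$ by
$$N_T=e^{-T}\sum_{g:~\ell(g)>0}\delta_{(g^+,\,g^-,\,\ell(g)-T)}.$$

\begin{lem}\label{lem:equi}
As $T\to\infty$ within $H$, $N_T$ converges vaguely to $e^s\,dm\,d\theta(s)$.
\end{lem}

\begin{proof}
Let $T_n\to\infty$ in $H$. It suffices to prove convergence along a subsequence. By (H3), the elements contributing to $N_T$ on a given compact set lie in $\Gamma_{\le T+R}$ for some $R$ independent of $T$.

Pass to a subsequence such that, for each integer $R\ge0$, the numbers $e^{-T_n}|\Gamma_{\le T_n+R}|$ converge to some $c_R$, and the law of $(g,g^{-1},\ell(g)-T_n)$ for $g$ uniform in $\Gamma_{\le T_n+R}$ converges on $\overline\Gamma^2\times[-\infty,R]$. For each $R$, realize these laws by a diffuse sequence with $\ell(g_n)-T_n\to s$ almost surely. By (\ref{eq:closing}) and Lemma \ref{lem:lusin}(2), $s$ is finite. Let $N^R$ be $c_R$ times the law of $(\alpha,\beta,s)$. The measures $N^R$ increase to a Radon measure $N_\infty$, and $N_{T_n}\to N_\infty$ vaguely by (H4).

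{\bf The shape of the limit.} Since $\ell$ is a class function, $N_\infty$ is invariant under the diagonal action of $\Gamma$ on $\bdd$. Its projection to $\bdd$ vanishes on $m$-null sets, by Lemma \ref{lem:lusin}(1). Ergodicity of $m$ implies that $dN_\infty=e^s\,dm\,d\rho(s)$ for a Radon measure $\rho$ on $\RR$. By Theorem \ref{thm:main}, $\rho$ is supported on $H$.

For $h\in\Gamma$ let $\Theta_h(\xi,\eta,s)=(h\xi,\eta,s+L(h;\xi,\eta))$. Let $f\ge0$ be continuous with compact support. If $R$ is large, every element contributing to $N_{T_n}(f)$ has the form $hg$ with $g\in\Gamma_{\le T_n+R}$. So (\ref{eq:increment}) gives $N_\infty(f)=N^R(f\circ\Theta_h)$. Letting $R\to\infty$ shows that $\Theta_h$ preserves $N_\infty$. The map $(\xi,\eta)\mapsto(h\xi,\eta)$ has Jacobian $e^{-L(h;\xi,\eta)}$ with respect to $m$. It follows that $\rho$ is invariant under translation by $L(h;\xi,\eta)$ for a.e.\ $(\xi,\eta)$. By (\ref{eq:HL}), $\rho=c\theta$ for some $c\ge0$.

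{\bf The constant.} Take a partition of unity supported in some $D_R$, and average it along the flow over an interval of length $a$ (length $1$ if $H=\RR$). The result is a compactly supported partition of unity $p$, Lipschitz in $t$, such that
\begin{equation}\label{eq:psum}
\int p(\xi,\eta,u-s)\,d\theta(s)=\int p(\xi,\eta,t)\,dt\qquad\text{for all }u\in\RR.
\end{equation}
Put $\tilde p(\xi,\eta,t)=e^tp(\xi,\eta,t)$, and let $K\subset\bdd$ be compact of positive measure. Integrate the identity $\sum_gp(g^{-1}(\zeta,\eta,T_n))=1$ over $K$, and substitute $\zeta=g\xi$ in the term indexed by $g$. This gives
$$\nu^2(K)=e^{-T_n}\sum_g\iint1_K(g\xi,\eta)\,\tilde p\big(\xi,g^{-1}\eta,T_n-\sigma(g,\xi)\big)\,d\nu(\xi)\,d\nu(\eta).$$
By (\ref{eq:position}), only $g\in\Gamma_{\le T_n+R}$ contribute, if $R$ is large. The integrand is bounded. Apply (\ref{eq:closing}), and apply Lemma \ref{lem:lusin}(3) to $1_K$ and to the map $(\xi,\eta)\mapsto\tilde p(\xi,\eta,\cdot)\in C_0(\RR)$. In the limit,
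$$\nu^2(K)=\iiint1_K(\alpha,\eta)\,\tilde p\big(\xi,\beta,G(\xi,\beta)-G(\alpha,\beta)-s\big)\,d\nu(\xi)\,d\nu(\eta)\,dN^R(\alpha,\beta,s).$$
Let $R\to\infty$ and insert $dN_\infty=c\,e^{G(\alpha,\beta)+s}\,d\nu(\alpha)\,d\nu(\beta)\,d\theta(s)$. By (\ref{eq:psum}), the right side becomes $c\,\nu^2(K)\int p\,dm\,dt$. So $c=1$.
\end{proof}

The next lemma provides a continuous substitute for the time a geodesic spends in a fundamental domain.

\begin{lem}\label{lem:psi}
For every $\epsilon>0$ there is a nonnegative $\psi\in C_c(\bdd)$ such that $|\int\psi\,dm-1|\le\epsilon$ and, for all $g$ of infinite order,
$$\Big|\sum_{x\in\langle g\rangle\backslash\Gamma}\psi(x^{-1}g^+,x^{-1}g^-)-\ell(g)\Big|\le\epsilon\,\ell(g).$$
\end{lem}

\begin{proof}
Fix $\psi_0\in C_c(\bdd)$ with values in $[0,1]$, equal to $1$ on all pairs joined by a rough geodesic through $e$. Given $(\xi,\eta)\in\bdd$, set $w(x)=\psi_0(x^{-1}\xi,x^{-1}\eta)$. Call $\tau:\Gamma\to\RR$ a {\em clock} for $(\xi,\eta)$ if $\tau+h_\xi$ stays within $C_1$ of a constant. Here $C_1$ depends only on $(\Gamma,d)$ and $\nu$, and is large enough for the clocks below. For large $R$ define
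$$W_\tau(t)=\sum_{x:~|t-\tau(x)|\le R}w(x),\qquad Q_\tau(x)=w(x)\int_{\tau(x)-R}^{\tau(x)+R}\frac{dt}{W_\tau(t)}.$$
By (H2), for an interval $I\subset\RR$ the total weight of $\tau^{-1}(I)$ is $\lesssim|I|+1$, and is $\gtrsim|I|$ if $I$ is long. So $W_\tau\asymp R$. Adding a constant to $\tau$ does not change $Q_\tau$. A bounded change of $\tau$ alters $W_\tau$ and the limits of integration by bounded amounts. So any two clocks satisfy
\begin{equation}\label{eq:clocks}
Q_{\tau'}(x)=(1+O(1/R))\,Q_\tau(x),
\end{equation}
uniformly in all the data. We compare three clocks.

First, for each $x$ choose a continuous function $b_x$ on $\bd$ with $b_x(\xi)\doteq-h_\xi(x)$. This is possible because the local oscillation of $\xi\mapsto h_\xi(x)$ is bounded independently of $x$. Let $\psi(\xi,\eta)=Q_\tau(e)$ for the clock $\tau(x)=b_x(\xi)$. Only the $x$ in a fixed finite set enter this formula, so $\psi$ is continuous by dominated convergence. It has compact support.

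Second, for a.e.\ $\xi$ take $\tau(x)=-\sigma(x^{-1},\xi)$. Then $\psi_0(\xi,\eta)1_{[-R,R]}(t)/W_\tau(t)$ is a partition of unity, so $\int Q_\tau(e)\,dm=1$. By (\ref{eq:clocks}), $\int\psi\,dm=1+O(1/R)$.

Third, for the pair $(g^+,g^-)$ take $\tau(x)=\limsup_k\big(k\ell(g)-d(x,g^k)\big)$. This is a clock, since $|g^k|-k\ell(g)$ is bounded in $k$ by (H3), and $d(x,g^k)-|g^k|\doteq h_{g^+}(x)$ for large $k$. We have $\tau(gx)=\tau(x)+\ell(g)$ and $w(gx)=w(x)$. Unfolding gives
$$\sum_{x\in\langle g\rangle\backslash\Gamma}Q_\tau(x)=\int_0^{\ell(g)}\frac{W_\tau(t)}{W_\tau(t)}\,dt=\ell(g).$$
By (H1), $y\mapsto\tau(xy)$ is a clock for $(x^{-1}g^+,x^{-1}g^-)$. So (\ref{eq:clocks}) gives $\psi(x^{-1}g^+,x^{-1}g^-)=(1+O(1/R))Q_\tau(x)$. It remains to take $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The map $\langle g\rangle x\mapsto x^{-1}gx$ is $[C_\Gamma(g):\langle g\rangle]$-to-one onto the conjugacy class of $g$. So for nonnegative $\varphi\in C_c(\RR)$ and $\psi$ as in Lemma \ref{lem:psi}, the number $N_T(\psi\otimes\varphi)$ lies between $1-\epsilon$ and $1+\epsilon$ times $e^{-T}\int u\,\varphi(u-T)\,d\Pi(u)$. Apply Lemma \ref{lem:equi} and let $\epsilon\to0$. As $T\to\infty$ in $H$,
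$$Te^{-T}\int\varphi(u-T)\,d\Pi(u)\to\int\varphi(s)e^s\,d\theta(s).$$
If $H=\RR$, this gives $\Pi(T)-\Pi(T-1)\sim(1-e^{-1})e^T/T$, and summing gives $\Pi(T)\sim e^T/T$.

Suppose $H=a\ZZ$. The elements with $\ell(g)\notin a\ZZ$ are negligible, so they contribute $o(1)$ to $N_T(\psi\otimes\varphi)$. Hence $d\Pi$ gives mass $o(e^{na}/n)$ to the open interval $(na,na+a)$, and mass $\sim e^{na}/n$ to the point $na$. Summing over $n$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:examples}}\label{sec:examples}

Let $\Gamma$ be free on $x,y$. We no longer normalize $\fv$. The tree metric in which $x$ and $y$ have lengths $1$ and $\sqrt2$ has type and stable type $III_1$, by Corollary \ref{cor:special}.

For the other cases, let $f:\ZZ_{\ge0}\to\ZZ_{\ge0}$ be nondecreasing and subadditive, vanishing only at $0$, with $f(n)=n/b+O(1)$ for some irrational $b>0$. Set $|x^n|=kf(|n|)$ and $|y^n|=|n|$, and let $|g|$ be the sum of the lengths of the syllables of $g$. This defines a proper left-invariant metric. If a product $uv$ is reduced as written then $|uv|=|u|+|v|+O(1)$. So the Gromov product of two words is within a bounded distance of the length of their common prefix, and geodesics of the Cayley tree can be reparametrized as rough geodesics. Thus the metric is hyperbolic and uniformly quasi-geodesic. The lengths $\ell(x)=k/b$ and $\ell(y)=1$ generate a dense subgroup of $\RR$.

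\begin{lem}\label{lem:ex1}
We have $\Lambda(\Gamma)=\ZZ$. If $f$ takes two consecutive values on the positive even integers, then $\Lambda(\sq)=k\ZZ$.
\end{lem}

\begin{proof}
The conjugates of powers of $x$ have reduced form $ux^nu^{-1}$. There are $O(re^{\fv r/2})$ of them in $\Gamma_{\le r}$, so they are negligible. For any other $g$, $\ell(g)$ is the sum of the lengths of the syllables of the cyclic word of $g$. This is an integer congruent modulo $k$ to the exponent sum of $y$. So $\Lambda(\Gamma)\subset\ZZ$ and $\Lambda(\sq)\subset k\ZZ$.

Let $E$ be the set of reduced words in $\sq$ that begin and end with the letter $y$. Finitely many two-sided translates of $E$ cover $\Gamma$, so $E$ is not negligible. For $g\in E$ and $n\ge1$,
$$\ell(yg)-\ell(g)=1,\qquad\ell(x^{2n}g)-\ell(g)=kf(2n).$$
Hence $1\in\Lambda(\Gamma)$ and $kf(2n)\in\Lambda(\sq)$ for all $n\ge1$.
\end{proof}

It remains to choose $f$ so that $e^{-\fv}=\lambda$. The series $\sum_gz^{|g|}$, for $0<z<1$, converges exactly when
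$$\Big(2\sum_{n\ge1}z^{kf(n)}\Big)\cdot\frac{2z}{1-z}<1,$$
because $x$-syllables and $y$-syllables alternate. So it suffices to apply the next lemma with $q=\lambda^k$ and $A=(1-\lambda)/(4\lambda)$.

\begin{lem}\label{lem:ex2}
For any $q\in(0,1)$ and $A>0$ there is a function $f$ as above, taking two consecutive values on the positive even integers, with $\sum_{n\ge1}q^{f(n)}=A$.
\end{lem}

\begin{proof}
Let $D=\lceil1/q\rceil\ge2$. For a large integer $J\ge2$, choose an irrational $b$ with
$$0\le\frac A{1-q}-\frac{bq^J}{(1-q)^2}\le\frac{q^J}{1-q}.$$
Taking $J$ large ensures $b\ge2D+2$. The number
$$\frac A{1-q}-\sum_{j\ge J}\lfloor b(j-J+1)\rfloor q^j$$
lies in $[0,2q^J/(1-q)]$. Since $D\ge\max\{2,1/q-1\}$, the greedy algorithm writes it as $\sum_{j\ge J}\epsilon_jq^j$ with digits $\epsilon_j\in\{0,\dots,D\}$.

Put $S_j=0$ for $0\le j<J$ and $S_j=\lfloor b(j-J+1)\rfloor+\epsilon_j$ for $j\ge J$. Then $S_j=bj+O(1)$, and $S_j-S_{j-1}\ge2$ for $j\ge J$. For $i,j\ge J$,
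$$S_{i+j}-S_i-S_j\ge b(J-1)-2D-1\ge0.$$
Together with monotonicity, this shows that $(S_j)$ is superadditive. So $f(n)=\min\{j:~S_j\ge n\}$ is nondecreasing and subadditive, vanishes only at $0$, and satisfies $f(n)=n/b+O(1)$. It takes each value $j\ge J$ at some positive even integer. Finally,
$$\sum_{n\ge1}q^{f(n)}=\sum_{j\ge1}(S_j-S_{j-1})q^j=(1-q)\sum_jS_jq^j=A.\qedhere$$
\end{proof}

Theorem \ref{thm:examples} follows from Lemmas \ref{lem:ex1} and \ref{lem:ex2} and Theorem \ref{thm:main}.

\begin{thebibliography}{BHM11}

\bibitem[Ba02]{Ba02} M.~Babillot, {\em On the mixing property for hyperbolic systems}, Israel J. Math. 129 (2002).

\bibitem[BF]{BF} U.~Bader and A.~Furman, {\em Some ergodic properties of metrics on hyperbolic groups}, arXiv:1707.02020 (revised version).

\bibitem[BHM11]{BHM11} S.~Blach\`ere, P.~Ha\"issinsky and P.~Mathieu, {\em Harmonic measures versus quasiconformal measures for hyperbolic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

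\bibitem[Bo14]{Bo14} L.~Bowen, {\em The type and stable type of the boundary of a Gromov hyperbolic group}, Geom. Dedicata 172 (2014); arXiv:1209.2181.

\bibitem[BN13]{BN13} L.~Bowen and A.~Nevo, {\em Pointwise ergodic theorems beyond amenable groups}, Ergodic Theory Dynam. Systems 33 (2013); arXiv:1103.2519.

\bibitem[BN15]{BN15} L.~Bowen and A.~Nevo, {\em von Neumann and Birkhoff ergodic theorems for negatively curved groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015); arXiv:1303.4109.

\bibitem[BH99]{BH99} M.~Bridson and A.~Haefliger, {\em Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Ca]{Ca} S.~Cantrell, {\em Mixing of the Mineyev flow, orbital counting and Poincar\'e series for strongly hyperbolic metrics}, arXiv:2210.11558.

\bibitem[CR]{CR} P.~D.~Carrasco and F.~Rodr\'iguez-Hertz, {\em Thermodynamic formalism for quasimorphisms: bounded cohomology and statistics}, arXiv:2504.06054.

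\bibitem[Co93]{Co93} M.~Coornaert, {\em Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993).

\bibitem[CK02]{CK02} M.~Coornaert and G.~Knieper, {\em Growth of conjugacy classes in Gromov hyperbolic groups}, Geom. Funct. Anal. 12 (2002).

\bibitem[FM77]{FM77} J.~Feldman and C.~C.~Moore, {\em Ergodic equivalence relations, cohomology, and von Neumann algebras I}, Trans. Amer. Math. Soc. 234 (1977).

\bibitem[Fu02]{Fu02} A.~Furman, {\em Coarse-geometric perspective on negatively curved manifolds and groups}, in Rigidity in dynamics and geometry, Springer, 2002.

\bibitem[Ga]{Ga} \L.~Garncarek, {\em Boundary representations of hyperbolic groups}, arXiv:1404.0903.

\bibitem[INO08]{INO08} M.~Izumi, S.~Neshveyev and R.~Okayasu, {\em The ratio set of the harmonic measure of a random walk on a hyperbolic group}, Israel J. Math. 163 (2008); arXiv:math/0602409.

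\bibitem[Ma69]{Ma69} G.~A.~Margulis, {\em Applications of ergodic theory to the investigation of manifolds of negative curvature}, Funct. Anal. Appl. 3 (1969).

\bibitem[NS16]{NS16} B.~Nica and J.~\v{S}pakula, {\em Strong hyperbolicity}, Groups Geom. Dyn. 10 (2016).

\bibitem[Ok03]{Ok03} R.~Okayasu, {\em Type III factors arising from Cuntz--Krieger algebras}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem[Ot92]{Ot92} J.-P.~Otal, {\em Sur la g\'eom\'etrie symplectique de l'espace des g\'eod\'esiques d'une vari\'et\'e \`a courbure n\'egative}, Rev. Mat. Iberoamericana 8 (1992).

\bibitem[RR97]{RR97} J.~Ramagge and G.~Robertson, {\em Factors from trees}, Proc. Amer. Math. Soc. 125 (1997).

\bibitem[Ro03]{Ro03} T.~Roblin, {\em Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem[Sc77]{Sc77} K.~Schmidt, {\em Cocycles on ergodic transformation groups}, Macmillan, 1977.

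\bibitem[Sp87]{Sp87} R.~J.~Spatzier, {\em An example of an amenable action from geometry}, Ergodic Theory Dynam. Systems 7 (1987).

\bibitem[Su82]{Su82} D.~Sullivan, {\em Discrete conformal groups and measurable dynamics}, Bull. Amer. Math. Soc. 6 (1982).

\end{thebibliography}

\end{document}
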